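\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\cg}[1]{\langle\![#1]\!\rangle}
\newcommand{\gass}{\triangleright}
\newcommand{\Agt}{\mathsf{Agt}}
\newcommand{\Out}{\mathsf{Out}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\Safe}{\mathsf{Safe}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\X}{\mathsf{X}\,}
\newcommand{\G}{\mathsf{G}\,}
\newcommand{\F}{\mathsf{F}\,}
\newcommand{\until}{\,\mathsf{U}\,}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\at}[1]{\mathsf{#1}}
\newcommand{\ATLs}{\ensuremath{\mathsf{ATL}^*}}
\newcommand{\CGA}{\ensuremath{\mathsf{TLCGA}^*}}
\newcommand{\CGAK}{\ensuremath{\mathsf{TLCGA}^*_K}}
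\newcommand{\SLCG}{\ensuremath{\mathsf{SL[CG]}}}
\newcommand{\SLBG}{\ensuremath{\mathsf{SL[BG]}}}

\title{A van Benthem theorem for \ATLs{} and for the logic of\\ coalitional goal assignments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the alternating-time temporal logic \ATLs{} is exactly the fragment of conjunctive-goal Strategy Logic \SLCG{} that is invariant under alternating bisimulation. Quantifier alternation, negation and nesting are unrestricted. The theorem holds over all concurrent game models and over the finite ones, and the translation is computable. The same proof shows that, in games with an environment, the Enqvist--Goranko logic of coalitional goal assignments with LTL goals is the fragment of \SLCG{} invariant under its own bisimulation.

We also establish two limits. If Boolean combinations of goals are allowed, there are invariant sentences beyond \ATLs. If the grand coalition of three or more agents may have a goal, there are invariant \SLCG{} sentences beyond the whole $\mu$-calculus of goal assignments.
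\end{abstract}

\section{Introduction}

Two kinds of language dominate the logical study of multi-player games. The older kind is modal. Coalition Logic \cite{Pauly02} and the alternating-time logics $\mathsf{ATL}$ and \ATLs{} \cite{AHK} say that a coalition can enforce an objective, and keep the strategies hidden inside an operator. The more recent kind resembles first-order logic. Strategy Logic \cite{CHP,MMPV} has variables for strategies, quantifies over them freely, and can use one strategy in several plays.

Enqvist and Goranko \cite{EG} extended the modal approach with their temporal logic of coalitional goal assignments. Its operator asks for one strategy profile in which each of several coalitions enforces a goal of its own. They proved the logic invariant under a suitable bisimulation and translated it into the conjunctive-goal fragment \SLCG{} of Strategy Logic \cite{MMS}. They likened this to the standard translation of modal logic into first-order logic, and argued for the modal language on that basis.

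For ordinary modal logic such an argument is backed by van Benthem's theorem \cite{vB}: every bisimulation-invariant first-order property is modally definable. So nothing is lost by staying modal, as long as bisimilar systems count as the same. Is this also true of strategic reasoning? The question already arises for \ATLs{} and alternating bisimulation, which identifies games that give the same powers to every coalition.

The classical methods do not answer it. Strategies are functions on an infinite tree, so Strategy Logic is neither compact nor local. A strategy may also depend on the whole of the strategies quantified before it, including their future and counterfactual moves. Such dependence does affect the truth of \SLCG{} sentences \cite{GBM}.

We show that the answer is nevertheless positive for \SLCG. Every game has a bisimilar \emph{companion} in which a sentence reduces to finitely many two-player games, one for each set of its goals that can be forced to share a play. The winning regions of these games are modally definable.

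\paragraph{Main contributions.}
\begin{itemize}
\item \ATLs{} is the fragment of \SLCG{} invariant under alternating bisimulation, over all models and over finite models (Theorem~\ref{thm:main}(a)). This covers the one-goal and disjunctive-goal fragments too.
\item Goal assignments with LTL goals are characterized in the same way, provided that some agent acts as an environment and belongs to no coalition (Theorem~\ref{thm:main}(b)).
\item The characterization of \ATLs{} fails for the Boolean-goal fragment \SLBG{} (Theorem~\ref{thm:bg}).
\item Without an environment, and with at least three agents, even the $\mu$-calculus of \cite{EG} misses an invariant \SLCG{} property (Theorem~\ref{thm:grand}).
\end{itemize}

\paragraph{Related work and results.}
Rosen \cite{Rosen} proved van Benthem's theorem over finite structures. The closest analogue of our result is the theorem of Moller and Rabinovich \cite{MR} that $\mathsf{CTL}^*$ is the invariant fragment of monadic path logic. Janin and Walukiewicz \cite{JW} characterized the modal $\mu$-calculus inside monadic second-order logic, and their theorem has been extended to finite structures \cite{CDK} and to several types of coalgebras \cite{ESV}. For games, Pauly \cite{Pauly00} characterized the first-order operations on two-player games that are safe for bisimulation, and Gutierrez et al.\ \cite{GHPW} studied the invariance of Nash equilibria. We know of no published characterization of \ATLs{} as an invariant fragment of a Strategy Logic.

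Our proof draws on several earlier ideas. Passing to a well-behaved bisimilar model is a standard technique \cite{Otto}. Unification of bindings is the usual tool for conjunctions of goals \cite{BM,ABM}. Actions that vote for a commitment, with one agent selected to resolve the remaining choice, occur in \cite{Pauly02,EG}. Tracking the agents who have not yet deviated underlies the fixpoint characterization in \cite{EG}. The elimination of references to the past in Section~\ref{sec:step3} is of the kind used for memoryful \ATLs{} \cite{MMV}. To keep the companion finite we use digraphs constructed by Anbalagan et al.\ \cite{AHLNVW}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} introduces the models and logics. Section~\ref{sec:bisim} defines the bisimulations and states the main theorem. We build the companion in Section~\ref{sec:companion} and prove the theorem in Section~\ref{sec:complete}. Section~\ref{sec:limits} presents the two negative results, whose proofs are in the appendix. Section~\ref{sec:conclusion} lists the remaining questions.

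\section{Preliminaries and background}\label{sec:prelim}

\subsection{Concurrent game models, plays, strategies}

Fix a set of agents $\Agt=\{1,\dots,n\}$. Its subsets are \textbf{coalitions}.

\begin{definition}
A \textbf{concurrent game model} $\M$ has a set $S$ of states, each labelled by a set of atoms. At each state $s$ every agent has a non-empty set of actions, and every \textbf{profile} $\zeta$, consisting of one action per agent, has an outcome in $S$. The model is \textbf{finite} if $S$ and all action sets are finite.
\end{definition}

We write $\Out(s,\zeta,C)$ for the set of outcomes of the profiles at $s$ that agree with $\zeta$ on $C$. The set of all successors of $s$ is $O_s=\Out(s,\zeta,\emptyset)$.

A \textbf{history} is a finite sequence $s_0\zeta_0s_1\dots s_k$ in which $s_{i+1}$ is the outcome of $\zeta_i$ at $s_i$. A \textbf{play} is an infinite such sequence. Erasing the profiles gives a \textbf{path}. The path of a history $h$ is denoted by $H$. As in \cite{EG}, a \textbf{strategy} for an agent assigns an available action to each history. Corollary~\ref{cor:standard} treats strategies that see only paths.

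\subsection{Goal assignments, \ATLs{} and Strategy Logic}

The formulae of \CGA{} are given by
\[
\varphi ::= p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\cg{C_1\gass\psi_1,\dots,C_k\gass\psi_k},
\]
where the $C_i$ are coalitions and the $\psi_i$ are LTL formulae built over \CGA{} formulae. The last construct holds at $s$ if there is a strategy profile $\Sigma$ such that, for each $i$, every play from $s$ in which $C_i$ follows $\Sigma$ satisfies $\psi_i$.

The logic of \cite{EG} allows one temporal operator in each goal. The fragment with $k=1$ is \ATLs. For $K\subseteq\Agt$, the fragment in which all coalitions are subsets of $K$ is denoted by \CGAK. The agents outside $K$ then form the environment. Equivalently, \CGAK{} with $K\neq\Agt$ is the full logic of goal assignments for the players $K$ in a game with nondeterministic outcomes.

In Strategy Logic each variable belongs to an agent and ranges over that agent's strategies. A \textbf{binding} $b$ selects a variable $b(a)$ for every agent $a$. The sentences of \SLCG{} are given by
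\[
\varphi ::= p\mid\neg\varphi\mid\varphi\wedge\varphi\mid \wp\bigwedge_{b\in J} b\,\psi_b .
\]
Here $J$ is a finite set of bindings, $\wp$ is a quantifier prefix containing all their variables, and each $\psi_b$ is an LTL formula built over \SLCG{} sentences. The \textbf{goal} $b\,\psi_b$ says that the play generated from the current state by the strategies named in $b$ satisfies $\psi_b$. The quantifiers have their classical meaning. A sentence of the last form is a \textbf{block}. Allowing any Boolean combination of goals after the prefix gives \SLBG.

The \textbf{standard translation} of \cite{EG} embeds \CGA{} in \SLCG. It uses the prefix $\exists x_1\dots\exists x_n\forall y_1\dots\forall y_n$. The goal of a coalition $C$ binds each $a\in C$ to $x_a$ and each $a\notin C$ to $y_a$.

\section{Bisimulations and bisimulation invariance}\label{sec:bisim}

\begin{definition}
Let $R$ be a relation between the states of two models and $\mathcal F$ a family of coalitions. For a pair $(s,s')$ consider the following conditions.
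\begin{description}
\item[Forth:] For every profile $\zeta$ at $s$ there is a profile $\zeta'$ at $s'$ such that $\Out(s',\zeta',C)\subseteq R[\Out(s,\zeta,C)]$ for all $C\in\mathcal F$.
\item[Back:] For every profile $\zeta'$ at $s'$ there is a profile $\zeta$ at $s$ such that $\Out(s,\zeta,C)\subseteq R^{-1}[\Out(s',\zeta',C)]$ for all $C\in\mathcal F$.
\end{description}
Suppose that related states satisfy the same atoms. Then $R$ is a \textbf{$K$-bisimulation} if all its pairs satisfy both conditions for $\mathcal F=\mathcal P(K)$. It is an \textbf{alternating bisimulation} if they satisfy both conditions for each one-element family $\{C\}$.
\end{definition}

Alternating bisimulation comes from \cite{AHKV,AGJ}. The $\Agt$-bisimulations are those of \cite{EG}.

\begin{proposition}\label{prop:invariance}
\CGAK{} is invariant under $K$-bisimulation, and \ATLs{} is invariant under alternating bisimulation.
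\end{proposition}

\begin{proof}
We use induction on formulae. Let $\Sigma$ witness a goal assignment at $s$, and let $sRs'$. We define $\Sigma'$ by recursion on histories $h'$ from $s'$. Let $D$ be the set of members of $K$ who have followed $\Sigma'$ throughout $h'$. We maintain a history $h$ from $s$, related to $h'$ state by state, in which $D$ has followed $\Sigma$. Let $\Sigma'(h')$ be the profile that Forth provides for $\Sigma(h)$. Applied to the next value of $D$, Forth also provides the next step of $h$.

Thus every play in which a coalition $C\subseteq K$ follows $\Sigma'$ is related to a play in which $C$ follows $\Sigma$. So $\Sigma'$ is a witness at $s'$. The converse is symmetric. For an \ATLs{} operator with coalition $C$, take $K=C$; only histories with $D=C$ matter.
\end{proof}

\begin{theorem}[Expressive completeness]\label{thm:main}
The following hold over the class of all concurrent game models, and also over the class of finite ones.
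\begin{enumerate}
\item[(a)] A property is definable in \ATLs{} iff it is definable in \SLCG{} and invariant under alternating bisimulation.
\item[(b)] Let $K\subsetneq\Agt$. A property is definable in \CGAK{} iff it is definable in \SLCG{} and invariant under $K$-bisimulation.
\end{enumerate}
In both cases the modal formula can be computed from the invariant sentence.
\end{theorem}

In the finite version, invariance is assumed only between finite models. The implications from left to right follow from the standard translation and Proposition~\ref{prop:invariance}.

We prove the two converses together, calling them \textbf{case (a)} and \textbf{case (b)}. The target logic is denoted by $\Lg$, and ``bisimulation'' refers to the corresponding notion. Fix an \SLCG{} sentence $\varphi$ in which different blocks use different variables.

\section{The companion of a game model}\label{sec:companion}

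\subsection{Promises}

A promise lists outcome sets that the coalitions may be allowed to enforce within one profile, without changing the model up to bisimulation.

\begin{definition}
A \textbf{promise} at $s$ is a family $P=(P_C)_{C\subseteq\Agt}$ such that $P_\emptyset=O_s$, $P_D\subseteq P_C$ whenever $C\subseteq D$, and:
\begin{itemize}
\item in case (a), for each $C$ there is a profile $\zeta$ with $\Out(s,\zeta,C)\subseteq P_C$;
\item in case (b), there is one profile $\zeta$ with $\Out(s,\zeta,C\cap K)\subseteq P_C$ for all $C$.
\end{itemize}
\end{definition}

All the sets $P_C$ are non-empty. The \textbf{trivial promise} has $P_C=O_s$ for all $C$. Every profile $\zeta$ gives a promise $P^\zeta$, where $P^\zeta_C$ is $\Out(s,\zeta,C)$ in case (a) and $\Out(s,\zeta,C\cap K)$ in case (b).

\begin{lemma}\label{lem:merge}
Let $P^1,\dots,P^k$ be promises at $s$ and $B_1,\dots,B_k$ pairwise disjoint coalitions. Then $P_C=O_s\cap\bigcap_i P^i_{B_i\cap C}$ defines a promise.
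\end{lemma}

\begin{proof}
Take a witnessing profile for each $P^i$, in case (a) for the coalition $B_i\cap C$. Any profile that agrees with the $i$-th witness on $B_i$, for all $i$, is a witness for $P$.
\end{proof}

\subsection{Groups of bindings}

Consider a block $\wp\bigwedge_{b\in J}b\,\psi_b$ of $\varphi$. A universal variable is \textbf{early} for $b$ if it precedes some existential variable used by $b$, and \textbf{late} for $b$ otherwise. Put
\[
C_b=\{a\mid b(a)\text{ is existential}\},\qquad
N_b=C_b\cup\{a\mid b(a)\text{ is early for }b\}.
\]
A \textbf{group} is a non-empty set $U\subseteq J$. We write $C_U=\bigcup_{b\in U}C_b$ and $N_U=\bigcup_{b\in U}N_b$. The group is \textbf{exposed} if $N_U\neq\Agt$, and \textbf{sealed} otherwise. So in an exposed group some agent has a late variable in every binding.

\begin{definition}
A universal variable $y$ is \textbf{tied to $b$} in a group $U$ if there are $b=b_0,b_1,\dots,b_k$ in $U$, with $k\geq0$, such that $b_k$ uses $y$ and any two consecutive bindings share an existential variable that comes after $y$.

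Write $a\succ a'$ if, for some $b\in U$, the variable $b(a)$ is existential and is preceded by a universal variable of $a'$ that is tied to $b$. The group $U$ is \textbf{unifiable} if it uses at most one existential variable of each agent and $\succ$ has no cycles, including loops.
\end{definition}

The condition on $\succ$ plays the role of the occurs check for Skolem terms. Subgroups of unifiable groups are unifiable, and subgroups of exposed groups are exposed.

\begin{example}
Let $x,y$ belong to agent 1 and $w$ to agent 2. Take the bindings $(y,w)$ and $(x,w)$. Under the prefix $\exists w\forall y\exists x$ they form a unifiable group. Indeed, any value of $x$ is also a possible value of $y$, so the play of $(x,w)$ must satisfy both goals. Under $\forall y\exists x\exists w$ we have $1\succ1$, and the group is not unifiable. Here $x$ can avoid the moves of $y$, and $w$ can treat the two plays separately.
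\end{example}

\begin{definition}
A \textbf{plan} for the block at a state $s$ assigns a set $T_V\subseteq O_s$ to every exposed unifiable group $V$, in such a way that for every unifiable $U$ there is a promise $P$ at $s$ with
\begin{equation}\label{eq:plan}
P_{N_V\cap C_U}\subseteq T_V\qquad\text{for all exposed }V\subseteq U.
\end{equation}
\end{definition}

\subsection{Constructing the companion}

In a digraph, $u$ \textbf{dominates} $v$ if there is an edge from $u$ to $v$. By \cite[Theorem~4.4]{AHLNVW}, for all $k$ and $l$ there is a finite digraph in which every directed cycle has length at least $k$ and any $l$ or fewer vertices are dominated by a common vertex. Fix such a digraph with $k=n+2$, and with $l$ at least $n$ and at least the number of variables of $\varphi$.

A \textbf{message} of agent $a$ at $s$ has one of two forms:
\begin{itemize}
\item $(u,P)$, where $u$ is a vertex and $P$ is a promise at $s$;
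\item $(u,T,x,e)$, where $u$ is a vertex, $T$ is a plan at $s$ for a block of $\varphi$, $x$ is an existential variable of $a$ in that block, and $e$ maps the universal variables preceding $x$ to vertices dominated by $u$.
\end{itemize}
Let $\omega$ be a profile of messages, with vertices $u_1,\dots,u_n$. Let $B(P)$ be the set of agents who send the promise $P$. A binding $b$ of the block of $T$ \textbf{matches $T$} if there is a map $e_b$ from the universal variables of the block to vertices such that:
\begin{itemize}
\item each $a\in C_b$ sends $(u_a,T,b(a),e)$, where $e$ is a restriction of $e_b$;
\item each $a\in N_b\setminus C_b$ has $u_a=e_b(b(a))$.
\end{itemize}
Let $U(T,\omega)$ be the set of these bindings. For a coalition $D$ define
\[
A_D(\omega)=O_s\ \cap\ \bigcap_P P_{B(P)\cap D}\ \cap\ \bigcap_T\bigcap\{T_V\mid V\subseteq U(T,\omega)\text{ exposed},\ N_V\subseteq D\}.
\]
The first part of the next lemma shows that the sets $T_V$ used here are defined.

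\begin{lemma}\label{lem:messages}
\begin{enumerate}
\item $U(T,\omega)$ is empty or unifiable.
\item If all agents outside a coalition $E$ send the trivial promise, then there is a promise $P$ with $P_{D\cap E}\subseteq A_D(\omega)$ for all $D$. In particular, $A_\Agt(\omega)$ is never empty.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A message names at most one variable, which gives the first condition of unifiability. Suppose that $a\succ a'$, as witnessed by $y$ and $b_0,\dots,b_k$. The variable $y$ is early for every $b_i$. Consecutive bindings share an existential variable after $y$, and the message of its agent records a value for $y$. So all the values $e_{b_i}(y)$ are equal. This common value is $u_{a'}$, and $u_a$ dominates it. A cycle of $\succ$ would therefore give a directed cycle of length at most $n$ in the digraph.

(2) For each $T$ with $U(T,\omega)\neq\emptyset$, choose a promise $P^T$ satisfying \eqref{eq:plan} for that group. The coalitions $C_{U(T,\omega)}$ and the coalitions $B(P)$, for non-trivial $P$, are pairwise disjoint subsets of $E$. Apply Lemma~\ref{lem:merge} to the non-empty ones and their promises. The empty ones contribute only $O_s$ to $A_D(\omega)$.
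\end{proof}

The \textbf{chooser} of $\omega$ is the least agent whose vertex is dominated by none of $u_1,\dots,u_n$. Such an agent exists because the digraph has no cycle of length at most $n$.

\begin{definition}
The \textbf{companion} $\widehat\M$ has the states and labels of $\M$. An action at $s$ is a message together with a \textbf{choice function} $\chi$ from message profiles at $s$ to $O_s$. Let a profile have messages $\omega$, and let $\chi$ be the chooser's function. The outcome is $\chi(\omega)$ if this state lies in $A_\Agt(\omega)$, and a fixed element of $A_\Agt(\omega)$ otherwise.
\end{definition}

\begin{lemma}\label{lem:deviate}
Let $\theta$ be a profile of $\widehat\M$ with messages $\omega$. Let $D\neq\Agt$ and $s'\in A_D(\omega)$. There is a profile $\theta'$ that agrees with $\theta$ on $D$, has outcome $s'$, and in which $D$ is exactly the set of agents whose vertex differs from the chooser's.
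\end{lemma}

\begin{proof}
Choose a vertex $u^*$ dominating the vertices of all members of $D$. None of these equals or dominates $u^*$. Let every agent outside $D$ send $u^*$ with the trivial promise, and use the choice function with constant value $s'$. Call the new messages $\omega'$. The chooser is outside $D$.

If $b$ matches a plan in $\omega'$, then $C_b\subseteq D$. The vertex of each agent in $N_b\setminus C_b$ is dominated by that of an agent in $C_b$, so $N_b\subseteq D$ as well. Hence $U(T,\omega')=\{b\in U(T,\omega)\mid N_b\subseteq D\}$. It follows that $A_\Agt(\omega')=A_D(\omega)$, so the outcome is $s'$.
\end{proof}

\begin{proposition}\label{prop:bisimilar}
The identity is a bisimulation between $\M$ and $\widehat\M$. If $\M$ is finite, so is $\widehat\M$.
\end{proposition}

\begin{proof}
For Forth, answer $\zeta$ by letting all agents send $P^\zeta$. If $C$ keeps these actions, the outcome lies in $P^\zeta_C$.

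For Back, let $\theta$ have messages $\omega$, and take $P$ from Lemma~\ref{lem:messages}(2) with $E=\Agt$. By Lemma~\ref{lem:deviate}, $P_D\subseteq A_D(\omega)\subseteq\Out(s,\theta,D)$ for every $D\neq\Agt$. So the witnessing profiles of $P$ are as required for all proper coalitions. This settles case (b), since $K\neq\Agt$. In case (a) the coalition $\Agt$ remains, and for it we only need that the outcome of $\theta$ lies in $O_s$.

A finite model has finitely many promises, plans, messages and choice functions.
\end{proof}

\section{Expressive completeness}\label{sec:complete}

Fix a block $\Phi=\wp\bigwedge_{b\in J}b\,\psi_b$ of $\varphi$. Evaluating its nested sentences in $\widehat\M$, we regard each $\psi_b$ as a set of infinite paths. Put $\psi_U=\bigwedge_{b\in U}\psi_b$.

\subsection{The game of a unifiable group}

By induction on the size of a unifiable group $U$, we define a game $\Gamma_U$ between Eve and Adam. Its positions are the finite paths $H$ of $\M$. The set of positions from which Eve wins is $\Win_U$.

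\begin{definition}
A promise $P$ at the last state of $H$ \textbf{guards} $U$ at $H$ if $Hs'\in\Win_V$ for every exposed $V\subsetneq U$ and every $s'\in P_{N_V\cap C_U}$. The set $\Safe_U$ consists of the paths $H$ that lie in $\Win_V$ for all groups $V\subsetneq U$ and at which some promise guards $U$.

Eve loses $\Gamma_U$ at once at a position outside $\Safe_U$. Otherwise the game moves from $H$ to $Hs'$ as follows.
\begin{itemize}
\item If $U$ is exposed, Eve picks a promise $P$ guarding $U$, and Adam picks $s'\in P_{C_U}$.
\item If $U$ is sealed, Adam picks any promise $P$, and Eve picks $s'\in P_{\Agt\setminus C_U}$.
\end{itemize}
Eve wins an infinite match iff the whole resulting path satisfies $\psi_U$.
\end{definition}

The winning condition is Borel, so the game is determined \cite{Martin}. Note that $\Win_U\subseteq\Win_V$ whenever $V\subseteq U$.

\subsection{Step 1: from winning strategies to Skolem functions}

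\begin{proposition}\label{prop:sufficient}
If $s\in\Win_U$ for every unifiable $U$, then $\widehat\M,s\models\Phi$.
\end{proposition}

\begin{proof}
For each history $h$ of $\widehat\M$ from $s$ we define a set $J(h)\subseteq J$ of \emph{live} bindings, a plan $T=T(h)$ and a choice function $\chi_h$. We start with $J(s)=J$ and maintain the invariant
\[
H\in\Win_V\quad\text{for every unifiable }V\subseteq J(h).
\]
While $J(h)$ is a unifiable group, we also maintain a match of $\Gamma_{J(h)}$ that has reached $H$ and in which Eve follows a winning strategy. This match is restarted whenever the live set changes. For unifiable $V\subseteq J(h)$, \emph{Eve's $V$-strategy} means the strategy of this match if $V=J(h)$, and a fixed winning strategy from $H$ otherwise.

\paragraph{The plan.} Let $O$ be the set of successors of the last state of $h$. For exposed unifiable $V$ put
\[
T_V=\begin{cases}
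P_{C_V}, \text{ where $P$ is the move of Eve's $V$-strategy,}&\text{if }V=J(h),\\
\{s'\in O\mid Hs'\in\Win_V\}&\text{if }V\subsetneq J(h),\\
O&\text{otherwise.}
\end{cases}
\]
To check \eqref{eq:plan} for a unifiable $U$, let $U_0=U\cap J(h)$. If $U_0$ is empty, take the trivial promise. If it is sealed, take any promise guarding it. If it is exposed, take the move $P$ of Eve's $U_0$-strategy, which guards $U_0$ and has $P_{C_{U_0}}\subseteq T_{U_0}$. Since $C_{U_0}\subseteq C_U$, the chosen promise satisfies \eqref{eq:plan}.

\paragraph{The choice function.} Given messages $\omega$, let $U=J(h)\cap U(T,\omega)$. The value $\chi_h(\omega)$ is arbitrary unless $U$ is a sealed group. In that case, form $\omega'$ by replacing each message that carries $T$ with the trivial promise, keeping its vertex. Lemma~\ref{lem:messages}(2) gives a promise $Q$ with $Q_{\Agt\setminus C_U}\subseteq A_\Agt(\omega')$. Let $\chi_h(\omega)$ be the answer $s'$ of Eve's $U$-strategy to $Q$.

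Then $Hs'\in\Win_U$, so $s'\in T_V$ for every exposed $V\subseteq U(T,\omega)$. All the other constraints in $A_\Agt(\omega)$ also occur in $A_\Agt(\omega')$. Hence $\chi_h(\omega)\in A_\Agt(\omega)$.

\paragraph{The next live set.} Let the next profile have messages $\omega$ and outcome $s'$, and let $U$ be as above. If $U$ is sealed and $s'\neq\chi_h(\omega)$, the new live set consists of those $b\in U$ for which the chooser is outside $N_b$. This set is empty or exposed. In all other cases the new live set is $U$.

If the new live set $V$ is exposed, then $s'\in T_V$. If it is sealed, then $s'$ is Eve's answer. Either way $Hs'\in\Win_V$, which preserves the invariant. If $V=J(h)$, the step also continues the current match.

\paragraph{The Skolem functions.} Let $x$ be existential, and let strategies for the preceding universal variables be given. At $h$, let $e$ list the vertices that these strategies play, and choose $u$ dominating all of them. The strategy for $x$ sends $(u,T(h),x,e)$ and uses $\chi_h$.

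Now fix values of all universal variables and consider the play generated by a binding $b$. At each step $b$ matches $T(h)$. So $b$ can leave the live set only at a step where $U$ is sealed and $s'\neq\chi_h(\omega)$. At such a step the chooser did not use $\chi_h$, and is therefore outside $C_b$. The chooser's vertex is undominated, so the chooser is outside $N_b\setminus C_b$ too. Thus $b$ stays live forever.

The live sets decrease, so they stabilize at a group $U$ containing $b$. From then on the path is produced by a match of $\Gamma_U$ that Eve wins. It therefore satisfies $\psi_b$.
\end{proof}

\subsection{Step 2: defeating arbitrary Skolem functions}

For the converse we must allow Skolem functions that inspect their arguments on all histories. We therefore define the early universal strategies in full before constructing any play.

\begin{proposition}\label{prop:necessary}
If $\widehat\M,s\models\Phi$, then $s\in\Win_U$ for every unifiable $U$.
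\end{proposition}

\begin{proof}
Let $f_x$, for $x$ existential, be Skolem functions witnessing $\Phi$. Suppose that $s\notin\Win_U$, where $U$ is unifiable.

\paragraph{The current group.} To \emph{reduce} a set $V\subseteq U$ at $H$ is to select, by a fixed rule, an inclusion-minimal group $W\subseteq V$ with $H\notin\Win_W$. We define a partial map $h\mapsto U(h)$ on histories from $s$. First, $U(s)$ is the reduction of $U$ at $s$. Call $h$ \emph{quiet} if $U(h)$ is sealed and some promise guards it at $H$. For $h'=h\theta s'$, let $U(h')$ be the reduction at $Hs'$ of:
\begin{itemize}
\item the group $U(h)$, if $h$ is quiet;
\item the set $\{b\in U(h)\mid N_b\subseteq D\}$ otherwise, where $D$ is the set of agents whose vertex in $\theta$ differs from the chooser's.
\end{itemize}
At the start, and whenever the current group changes, Adam begins a fixed winning strategy in the game of that group. At a quiet history let $Q(h)$ be the promise that this strategy prescribes. Eve's moves in a sealed game are just the states visited, so $Q(h)$ is determined by $h$. At other histories let $Q(h)$ be trivial.

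None of these definitions refers to the functions $f_x$. Where they fail to apply, the strategies below take a fixed default action. This will not happen on the play that we construct.

\paragraph{The early strategies.} For $a\in C_U$ let $x_a$ be the existential variable of $a$ used in $U$. We define strategies $\tau_a$ for $a\in C_U$, strategies $\sigma_a$ for all agents, and assignments $\eta_b$ for $b\in U$.
\begin{itemize}
\item If $a\in C_{U(h)}$, then $\sigma_a(h)=\tau_a(h)$. Otherwise $\sigma_a(h)$ sends $Q(h)$, with a fixed vertex and choice function.
\item Let $y$ be a variable of agent $a'$ that is early for $b$. Then $\eta_b(y)=\sigma_{a'}$ if $y$ is tied to $b$ in $U$. Otherwise $\eta_b(y)$ is a fixed default strategy of $a'$.
\item $\tau_a$ is the value of $f_{x_a}$ at the arguments given by $\eta_b$, for any $b\in U$ that uses $x_a$.
\end{itemize}
The last clause does not depend on $b$: a variable preceding $x_a$ is tied either to all bindings of $U$ that use $x_a$ or to none. The strategy $\tau_a$ refers only to those $\sigma_{a'}$ with $a\succ a'$, and $\sigma_{a'}$ refers only to $\tau_{a'}$. Since $\succ$ is acyclic, the definition is well founded.

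\paragraph{The play.} We now extend a history $h$ one step at a time, starting from $s$. Let $V=U(h)$, and let $\theta=(\sigma_a(h))_a$ have messages $\omega$. We choose the next profile $\theta'$ as follows.

If $h$ is quiet, take $\theta'=\theta$. The agents outside $C_V$ all send $Q(h)$, so the outcome $s'$ lies in $Q(h)_{\Agt\setminus C_V}$. It is a legal answer for Eve, and hence $Hs'\notin\Win_V$.

If $h$ is not quiet, the agents outside $C_V$ send the trivial promise. Lemma~\ref{lem:messages}(2) gives a promise $P$ with $P_{D\cap C_V}\subseteq A_D(\omega)$ for all $D$. There are two cases.
\begin{enumerate}
\item[(i)] $P$ does not guard $V$. Choose an exposed $W\subsetneq V$ and $s'\in P_{N_W\cap C_V}$ with $Hs'\notin\Win_W$.
\item[(ii)] $P$ guards $V$. Then $V$ is exposed, because $h$ is not quiet. Treat $P$ as Eve's move, let $s'\in P_{C_V}$ be Adam's answer, and put $W=V$.
\end{enumerate}
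In both cases $s'\in A_{N_W}(\omega)$ and $Hs'\notin\Win_W$. Take $\theta'$ from Lemma~\ref{lem:deviate} with $D=N_W$.

At every step the next group $U(h')$ is defined, and $\theta'$ agrees with $\theta$ on $N_{U(h')}$. Along the resulting play $\pi$ the groups decrease, so they stabilize at some $V$. Case (i) cannot occur after that, since it forces a smaller group. By minimality of $V$, all later positions lie in $\Safe_V$. The later steps thus form an infinite match of $\Gamma_V$ won by Adam. So $\pi$ violates $\psi_b$ for some $b\in V$.

Finally, let $\eta_b$ give each late variable a strategy that repeats its agent's actions along $\pi$. Evaluate the existential variables by the functions $f_x$. At every prefix $h$ of $\pi$ we have $b\in U(h)$. An agent $a\in C_b$ plays $\tau_a(h)=\sigma_a(h)$ there. An agent $a\in N_b\setminus C_b$ also plays $\sigma_a(h)$, because $b(a)$ is tied to $b$. These are their actions in $\pi$, and the other agents follow $\pi$ by construction. Hence $b$ generates $\pi$, contradicting the choice of the functions $f_x$.
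\end{proof}

\subsection{Step 3: defining the winning regions}\label{sec:step3}

Call a set of finite paths \textbf{definable} if it is given, uniformly in $\M$, by a first-order sentence about the positions of the path. The sentence may use their order and unary predicates for finitely many $\Lg$-formulae. An \textbf{objective} is given in the same way by a formula about infinite paths with one free variable, the \emph{present position}.

For a definable set $Y$, the objective $\X Y$ says that the prefix ending just after the present is in $Y$. The objective $\G Y$ says that all prefixes ending at or after the present are in $Y$.

For objectives $E_i$, let $\cg{C_1\gass E_1,\dots,C_k\gass E_k}$ be the set of paths $H$ with the following property. There is a strategy profile from the last state of $H$ such that, for each $i$, every continuation of $H$ in which $C_i$ follows the profile satisfies $E_i$. The present position is the end of $H$.

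\begin{lemma}\label{lem:past}
If $C_1,\dots,C_k$ may occur together in an operator of $\Lg$, then this set is effectively definable.
\end{lemma}

\begin{proof}
Let $r$ bound the quantifier ranks of the $E_i$. By the composition lemma for first-order logic on words, the truth of $E_i$ depends only on the rank-$(r+1)$ type $t$ of the part strictly before the present and on that of the remaining part. For each of the finitely many $t$, Kamp's theorem \cite{Kamp} turns the resulting condition on the remaining part into an LTL formula $\psi_{i,t}$. So $H$ is in the set iff its last state satisfies $\cg{C_1\gass\psi_{1,t},\dots,C_k\gass\psi_{k,t}}$, where $t$ is the type of the part of $H$ before that state. All steps are effective.
\end{proof}

\begin{proposition}\label{prop:definable}
Suppose that the $\psi_b$ are given by LTL formulae over $\Lg$-formulae evaluated in $\M$. Then every $\Win_U$ is effectively definable.
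\end{proposition}

\begin{proof}
We use induction on $|U|$ and Lemma~\ref{lem:past}. Write $D_V=N_V\cap C_U$.

\paragraph{Safety.} In case (b), some promise guards $U$ at $H$ iff one of the form $P^\zeta$ does. This holds iff $H$ belongs to
\[
\cg{D_V\cap K\gass\X\Win_V\ :\ V\subsetneq U\text{ exposed}}.
\]
In case (a), let $Y_D$ be the intersection of the sets $\Win_V$ over all exposed $V\subsetneq U$ with $D_V\subseteq D$. If some promise guards $U$ at $H$, then $H\in\cg{D\gass\X Y_D}$ for every $D$. Conversely, if this holds for every $D$, then
\[
P^{\max}_D=\{s'\in O_s\mid Hs'\in Y_D\}
\]
is a guarding promise at the last state $s$ of $H$. So $\Safe_U$ is definable in both cases. Let $E$ be the objective $\G\Safe_U\wedge\psi_U$, where $\psi_U$ is read from the first position.

\paragraph{Sealed groups.} Let $B$ be $\Agt\setminus C_U$ in case (a) and $K\setminus C_U$ in case (b). Every set that Adam can offer Eve includes a set $\Out(s,\zeta,B)$. Conversely, he can offer exactly that set by playing $P^\zeta$, and record a profile that produces Eve's answer. So Adam wins iff $B$ can enforce $\neg E$. By determinacy, $\Win_U$ is the complement of $\cg{B\gass\neg E}$.

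\paragraph{Exposed groups, case (a).} We claim that $\Win_U=\cg{C_U\gass E}$. If Eve wins, $C_U$ enforces $E$ by playing witnesses for her sets $P_{C_U}$.

Conversely, let a strategy enforcing $E$ prescribe $\zeta$ at the current history, and let $Z=\Out(s,\zeta,C_U)$. The current path and all its extensions by states of $Z$ lie in $\Safe_U$. Hence $Z\subseteq P^{\max}_D$ for all $D$. Put $P_D=Z$ if $D\supseteq C_U$, and $P_D=P^{\max}_D$ otherwise. This is a guarding promise with $P_{C_U}=Z$. By playing such promises Eve simulates the strategy and wins.

\paragraph{Exposed groups, case (b).} We claim that
\[
\Win_U=\cg{\,C_U\cap K\gass E,\ \ D_V\cap K\gass\G\Win_V\ \ (V\subsetneq U)\,}.
\]
Suppose that $\Sigma$ witnesses the right-hand side. Eve maintains a history in which $C_U\cap K$ has followed $\Sigma$, and plays $P^\zeta$ for the profile $\zeta$ prescribed there. This promise guards $U$, because $D_V\subseteq C_U$ for all $V$. The resulting path satisfies $E$, so she wins.

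Conversely, let $H\in\Win_U$. We define $\Sigma$ by recursion. At a given history, let $F$ consist of the agents who are outside $K$ or have followed $\Sigma$ so far, and let
\[
W=\{b\in U\mid N_b\cap C_U\subseteq F\}.
\]
Initially $W=U$. While $W$ is non-empty it is exposed, and we keep the current path in $\Win_W$. Eve follows a winning strategy in $\Gamma_W$, restarted when $W$ changes. The profile prescribed by $\Sigma$ is a witness for her promise $P$.

Let $F'$ and $W'\neq\emptyset$ be the values after the next step. Its outcome lies in $P_{F'}\subseteq P_{N_{W'}\cap C_W}$. If $W'=W$, this is a legal answer for Adam. If $W'\subsetneq W$, the new path is in $\Win_{W'}$ because $P$ guards $W$. So the recursion can continue.

If $C_U\cap K$ follows $\Sigma$ forever, then $W=U$ throughout and $E$ holds. If $D_V\cap K$ follows $\Sigma$ forever, then $V\subseteq W$ throughout and the path stays in $\Win_V$.
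\end{proof}

\subsection{Final step: the translation}

\begin{theorem}\label{thm:companion}
From any \SLCG{} sentence $\varphi$ one can compute an $\Lg$-formula $\varphi^*$ such that, for all $\M$ and $s$,
\[
\widehat\M,s\models\varphi\quad\text{iff}\quad\M,s\models\varphi^*.
\]
\end{theorem}

\begin{proof}
We translate the subsentences of $\varphi$ by induction, using the same companion for all of them. Atoms and Boolean connectives are unchanged. By Propositions~\ref{prop:sufficient} and~\ref{prop:necessary}, a block holds at $s$ in $\widehat\M$ iff the one-state path $s$ lies in $\Win_U$ for every unifiable $U$. The induction hypothesis makes Proposition~\ref{prop:definable} applicable. On one-state paths, a definable set is given by a Boolean combination of $\Lg$-formulae.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varphi$ be invariant over the class in question, and let $\M$ belong to that class. By Proposition~\ref{prop:bisimilar}, $\widehat\M$ belongs to it too and is bisimilar to $\M$. Thus $\M,s\models\varphi$ iff $\widehat\M,s\models\varphi$ iff $\M,s\models\varphi^*$.
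\end{proof}

Strategy Logic is often presented with different conventions \cite{MMPV,MMS}. There is one action set for all agents and states, strategies see only paths, and a variable may be bound to several agents.

\begin{corollary}\label{cor:standard}
Theorem~\ref{thm:main}(a) also holds under these conventions.
\end{corollary}

\begin{proof}
The meaning of \ATLs{} is unchanged, since a coalition that sees only the path can maintain a history with that path consistent with its strategy.

Given an invariant $\varphi$, obtain $\varphi'$ by splitting each quantified variable into $n$ variables, one for each agent. Let $\widehat\M$ be the companion of $\M$ for $\varphi'$. Let its states also record the preceding state and profile, so that paths determine histories. Next let $A$ be the set of all its actions, and give every agent the action set $A^n$. Agent $a$ uses only the $a$-th coordinate, through a fixed surjection onto its original actions at the current state.

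The resulting model $\N$ follows the new conventions. It is alternating-bisimilar to $\M$, and finite if $\M$ is. A strategy in $\N$ induces an $n$-tuple of strategies in $\widehat\M$, and every tuple arises in this way. So $\varphi$ holds in $\N$ iff $\varphi'$ holds in $\widehat\M$. By invariance and Theorem~\ref{thm:companion}, $\varphi$ is equivalent to $(\varphi')^*$.
\end{proof}

\section{Limits of the characterization}\label{sec:limits}

\subsection{Boolean goals}

Our proof uses the fact that a conjunction is refuted on a single play. Boolean combinations of goals can compare several plays, and this lets a strategy store information along a path. Strategies were used to encode labellings and positions in the complexity lower bound of \cite{BGM}. We show that such an encoding can be made invariant, and use it to express a game version of Wolper's property ``$p$ holds at every second position'' \cite{Wolper}.

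\begin{theorem}\label{thm:bg}
Let $n\geq2$. There is an \SLBG{} sentence that is invariant under alternating bisimulation but is not equivalent to any \ATLs{} formula, even over finite models.
\end{theorem}

\subsection{Goals for the grand coalition}

The assumption $K\neq\Agt$ was needed in Proposition~\ref{prop:bisimilar}, and it cannot be removed. Let $\Lg_\mu$ be the $\mu$-calculus of \cite{EG}. It adds least and greatest fixpoints to the operators $\cg{C_1\gass\X\varphi_1,\dots,C_k\gass\X\varphi_k}$, for arbitrary coalitions $C_i$.

\begin{theorem}\label{thm:grand}
Let $n\geq3$. There is an \SLCG{} sentence that is invariant under $\Agt$-bisimulation but is not equivalent to any formula of \CGA{} or $\Lg_\mu$, even over finite models.
\end{theorem}

The sentence marks a set of states by a test that is not invariant. It then imposes invariant conditions on the marking. Whenever these conditions hold, the marked set can be recovered by an invariant but non-monotone induction.

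\section{Concluding remarks}\label{sec:conclusion}

For conjunctions of goals, the analogy with modal and first-order logic is a theorem. If a sentence depends only on the powers of coalitions, then its quantifier alternation and its reuse of strategies can be eliminated in favour of \ATLs. If it depends only on which powers the players can exercise together against an environment, then goal assignments suffice.

Three questions are not settled here. The first is whether Theorem~\ref{thm:main}(a) extends to the alternating-goal fragment, which lies between \SLCG{} and \SLBG{} (see \cite{GBM}). The second is whether Theorem~\ref{thm:main}(b) holds for $K=\Agt$ when there are exactly two agents. The third is the size of $\varphi^*$, for which our use of Kamp's theorem gives no elementary bound.

\appendix
\section{Appendix}

\subsection{Proof of Theorem~\ref{thm:bg}}

We write the proof for two agents. In general, the agents other than 1 act together as agent 2.

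\paragraph{The property.} We use an atom $p$ and nine further atoms. Let $\rho$ be the \ATLs{} formula saying that the current state satisfies $\at e$, and that every reachable state satisfies exactly one of the nine atoms and obeys this table.
\[
\begin{array}{c|c|l}
\text{state}&\text{successors}&\text{next-step power}\\\hline
\at e&\at u\text{ or }\at g&\text{agent 2 can force }\at g\\
\at u&\at f\text{ or }\at q_{\at u}&\text{agent 1 can force }\at q_{\at u}\\
\at f&\at v\text{ or }\at g&\text{agent 2 can force }\at g\\
\at v&\at e\text{ or }\at q_{\at v}&\text{agent 1 can force }\at q_{\at v}\\
\at g&\at c_0\text{ or }\at c_1&\text{agent 1 can force either}\\
\at c_0,\at c_1,\at q_{\at u},\at q_{\at v}&\text{the same atom}&
\end{array}
\]
A play passes through \emph{rounds} $\at{eufv}$ until it \emph{exits} to $\at g$ and receives a colour $0$ or $1$, or \emph{quits} to $\at q_{\at u}$ or $\at q_{\at v}$. Let $\mathsf{Odd}$ say that $\rho$ holds and agent 1 can ensure that the play never quits and that $p$ holds at the $\at e$-state of every odd-numbered round. This objective depends only on labels. So $\mathsf{Odd}$ is invariant, by the argument of Proposition~\ref{prop:invariance}.

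\paragraph{The sentence.} Let $t(i,j)$ be $\at u$ if $i=j$, and $\at v$ otherwise. Let
\[
\alpha=\G\neg(\at q_{\at u}\vee\at q_{\at v})\wedge\neg\X\X\at c_1\wedge\G((\at e\wedge\X\X\at c_0)\to p),
\]
and let $\beta_{ij}$ be
\[
\big((x,y)\F(\at e\wedge\X\X\at c_i)\wedge(x,y')\F(\at f\wedge\X\X\at c_j)\big)\to
\neg\big((x',y)\F\at q_{t(i,j)}\leftrightarrow(x',y')\F\at q_{t(i,j)}\big).
\]
We show that $\mathsf{Odd}$ is defined by
\[
\rho\wedge\exists x\forall y\forall y'\exists x'\Big((x,y)\alpha\wedge\bigwedge_{i,j\in\{0,1\}}\beta_{ij}\Big).
\]

Assume $\mathsf{Odd}$. Let $x$ be a witnessing strategy, modified to give colour $0$ to exits in odd rounds and colour $1$ to exits in even rounds. It enforces $\alpha$. Suppose that the premise of $\beta_{ij}$ holds. Consider the play that exits later. After the time of the earlier exit it visits a state labelled $t(i,j)$. For consecutive exit points this follows from the colouring, and otherwise it visits both a $\at u$-state and a $\at v$-state. Let $x'$ quit at that history and agree with $x$ elsewhere. Then exactly one of the two plays quits, as required.

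Conversely, let $x$ witness the sentence, and take a play consistent with $x$. By $\alpha$ it never quits. Let $h_1,h_2,\dots$ be its prefixes ending in $\at e$ or $\at f$. Fix a strategy $y^*$ that forces $\at g$ at every state labelled $\at e$ or $\at f$. Let $y_m$ follow the given play on proper prefixes of $h_m$, and $y^*$ elsewhere. Let $c(m)$ be the colour of the play of $(x,y_m)$.

For any $x'$, the plays of $(x',y_m)$ and $(x',y_{m+1})$ coincide unless both reach $h_m$. In that case the first exits at once, and the second can quit only from the state immediately after $h_m$. So the formulae $\beta_{ij}$ force $c(m)=c(m+1)$ if $h_m$ ends in $\at e$, and $c(m)\neq c(m+1)$ if it ends in $\at f$. By $\alpha$ we have $c(1)=0$. Hence all odd rounds have colour $0$, and $\alpha$ gives $p$ at their $\at e$-states.

\paragraph{Inexpressibility.} Let $\M_k$ be the turn-based model with a lasso-shaped main path labelled $(\at{eufv})^\omega$, on which $p$ fails only at the start of round $k+1$. At each of its states, the agent named in the table either continues or leaves the main path. Then $\mathsf{Odd}$ holds initially iff $k$ is odd.

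Along the main path, each \ATLs{} formula is equivalent to a first-order formula about the label word, uniformly in $k$. This follows by induction. A play either stays on the path or leaves it for one of four fixed endings. So a coalition can enforce an LTL goal iff it can leave successfully at some position, or stay forever successfully, and all earlier departures by its opponents also lead to success. Here success after a departure is decided by the owner of the remaining choice, if there is one. This condition is first-order. By aperiodicity, a fixed first-order sentence cannot distinguish the words of $\M_k$ and $\M_{k+1}$ for large $k$. \qed

\subsection{Proof of Theorem~\ref{thm:grand}}

We write the proof for three agents. Further agents are quantified together with agent 3 in the sentence, and have one action each in the models below.

\paragraph{The sentence.} We use atoms $\at{ok},\at{end},\at{red}$, and write $\at{stop}=\at{ok}\wedge\at{end}$ and $\at{main}=\at{ok}\wedge\neg\at{end}$. Actions of agents 1 and 2 are called rows and columns. A row is \emph{proper} if it forces $\at{ok}$. Let
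\[
W=\at{main}\wedge\neg\forall y\exists x\exists z\forall y'\forall z'\big((x,y',z')\X\at{ok}\wedge(x,y,z)\X\at{red}\big).
\]
Thus a main state satisfies $W$ iff some column yields no red outcome with any proper row. For a formula or set of states $Y$ put
\begin{align*}
\at{col}(Y)&=\cg{\{2\}\gass\X(\at{stop}\vee Y)},\\
\at{clean}(Y)&=\neg\cg{\{2\}\gass\X(\at{stop}\vee Y),\ \{1\}\gass\X\at{ok},\ \Agt\gass\X\at{red}},\\
\at{row}(Y)&=\cg{\{1\}\gass\X(\at{ok}\wedge\neg Y)}\wedge\neg\cg{\{1\}\gass\X(\at{ok}\wedge\neg Y),\ \{1,2\}\gass\X\neg\at{red}}.
\end{align*}
At a main state, for every $Y$, we have
\begin{equation}\label{eq:tests}
\at{col}(Y)\wedge\at{clean}(Y)\ \text{ implies }\ W,\qquad \at{row}(Y)\ \text{ implies }\ \neg W.
\end{equation}
Let $\vartheta(Y)$ say that every reachable state satisfies
\[
\big(Y\to(\at{clean}(Y)\wedge\cg{\{2\}\gass Y\until\at{stop}})\big)\wedge\big((\at{main}\wedge\neg Y)\to\at{row}(Y)\big).
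\]
Our sentence is $\vartheta(W)$. It is in \SLCG{} by the standard translation.

\paragraph{Invariance.} In any model let $Y_0=\emptyset$. Obtain $Y_{\xi+1}$ from $Y_\xi$ by adding the main states that satisfy $\at{col}(Y_\xi)\wedge\at{clean}(Y_\xi)$, and take unions at limit ordinals. Let $Y_\infty$ be the union of all stages. By transfinite induction and Proposition~\ref{prop:invariance}, every $\Agt$-bisimulation respects $Y_\infty$. By \eqref{eq:tests}, $Y_\infty\subseteq W$.

Assume $\vartheta(W)$. At a reachable state in $W\setminus Y_\infty$ we have $\at{clean}(W)$, hence $\at{clean}(Y_\infty)$, hence $\neg\at{col}(Y_\infty)$. From such a state the opponents of agent 2 can avoid $\at{stop}$ and $Y_\infty$ up to and including the first step that leaves $W$. This contradicts $\cg{\{2\}\gass W\until\at{stop}}$. So $W=Y_\infty$ on the reachable states, and $\vartheta(Y_\infty)$ holds.

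At any bisimilar state $\vartheta(Y_\infty)$ holds as well. There \eqref{eq:tests} shows that $W=Y_\infty$ on the reachable states. So $\vartheta(W)$ holds there too.

\paragraph{Automata.} A \emph{modal automaton} has a finite set $Q$ of states with priorities, an initial state, and a transition formula for each state and label. This formula is a positive Boolean combination of next-step goal assignments and their duals, with positive Boolean combinations of elements of $Q$ as goals. At a position $(s,q)$, Eve marks the states of the model with subsets of $Q$ so that the transition formula holds at $s$. Adam then chooses a state and one of its marks. Infinite matches are decided by the parity condition. These automata have the same expressive power as $\Lg_\mu$, by the general equivalence for monotone modalities in \cite{FLV}.

They also capture \CGA. Given a goal assignment, take for each coalition $D$ a deterministic parity automaton for the conjunction of the goals of the coalitions inside $D$. Use states $(D,d)$, where $d$ lists the states of all these word automata, and give $(D,d)$ the priority of the automaton for $D$. Start with $D=\Agt$. The transition is
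\[
\cg{E\gass\X(E\cap D,d')\ :\ E\subseteq\Agt},
\]
where $d'$ is the updated list. Here $D$ records the agents who have complied so far. It stabilizes on every play, and the parity condition then checks exactly the goals of the coalitions that always comply. So winning strategies for Eve correspond to witnessing strategy profiles. Nested formulae are treated as atoms and then substituted.

It remains to refute the assumption that a modal automaton defines $\vartheta(W)$ on finite models. Let $m=2^{|Q|}$ and $I=\{m+1,\dots,2m\}$.

\paragraph{The models.} There are three sinks: $\mathit{red}$ satisfies all three atoms, $\mathit{blue}$ satisfies $\at{ok}$ and $\at{end}$, and $\mathit{void}$ satisfies none. All other states satisfy only $\at{ok}$ and have the following form.

There are two ordinary rows $r_1,r_2$, and some ordinary columns, each called \emph{mixed} or \emph{plain}. Every ordinary row and column has a state as its \emph{tag}. There are also spare rows and spare columns indexed by $k\in\mathbb Z_3$. Agent 3 chooses $l\in\mathbb Z_3$. Let $[t]$ be $\mathit{red}$, $\mathit{blue}$ or $t$ according as $k+l$ is $0$, $1$ or $2$. The outcomes are:
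\[
\begin{array}{c|ccc}
&\text{mixed column }c&\text{plain column }c&\text{spare column }k\\\hline
r_1&\mathit{red}&\mathit{blue}&[\mathrm{tag}(r_1)]\\
r_2&\mathit{blue}&\mathit{blue}&[\mathrm{tag}(r_2)]\\
\text{spare row }k&[\mathrm{tag}(c)]&[\mathrm{tag}(c)]&\mathit{void}
\end{array}
\]
Each of the following states has one mixed column for every $j\in I$, and at most one plain column. The table gives the tags, with $w_{-1}=\mathit{blue}$.
\[
\begin{array}{l|ccc}
\text{state}&r_1,\ r_2&\text{mixed column }j&\text{plain column}\\\hline
v&v,\ w_{2m}&w_j&\text{none}\\
w_i\ \ (0\leq i\leq 2m)&v,\ v&v&w_{i-1}\\
t_i\ \ (i\in I)&t_{2m},\ t_{2m}&t_j&w_{i-1}
\end{array}
\]
Let $\N$ be the part without the states $t_i$. It is closed under successors.

The plain columns put all $w_i$ and $t_i$ in $W$, while row $r_1$ shows that $v\notin W$. At $w_i$, the plain column is the only one that forces $\at{stop}\vee W$, and using it repeatedly reaches $\at{stop}$. At $v$, row $r_1$ is the only one that forces $\at{ok}\wedge\neg W$, and it allows a red outcome with every column. So $\vartheta(W)$ holds at $v$. It fails at each $t_i$, where the mixed columns violate $\at{clean}(W)$.

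Let $\Acc(s)\subseteq Q$ be the set of states $q$ such that Eve wins from $(s,q)$. This set is determined by the sets $\Acc$ of the successors. So $\Acc(w_i)=g(\Acc(w_{i-1}))$ for $1\leq i\leq2m$ and one fixed map $g$. By the choice of $m$, the value $\Acc(w_m)$ lies on a cycle of $g$ of length at most $m$. Hence for each $i\in I$ there is $j(i)\in I$ with $\Acc(w_{j(i)})=\Acc(w_{i-1})$.

\paragraph{The imitation.} Let $R$ consist of the identity on $\N$ and the pairs $(w_{j(i)},w_{i-1})$, $(v,t_i)$ and $(w_i,t_i)$, for $i\in I$. We claim that the pairs $(w_i,t_i)$ and $(v,t_i)$ satisfy Forth and Back for $R$ and $\mathcal F=\mathcal P(\Agt)$.

The states $w_i$ and $t_i$ have the same actions, and equal profiles have related outcomes. This proves the claim for that pair. The same is true of $v$ and $t_i$, apart from the plain column of $t_i$.

For Forth, keep the profile. Additional outcomes at $t_i$ arise only when agent 2 switches to the plain column. Each is related to an outcome at $v$ with the same row and the same $l$: use a suitable spare column if the row is ordinary, and column $j(i)$ if it is spare.

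For Back, only profiles with the plain column need attention. Replace that column by $j(i)$, and replace $r_1$, if it is used, by $r_2$. The two outcomes are related, which settles coalitions containing both 1 and 2. If just one of these agents is fixed and its action is ordinary, its outcome set is $\{\mathit{red},\mathit{blue},\mathrm{tag}\}$ whatever $l$ is, and the tags are related. In the remaining cases the column is free and the fixed actions are unchanged, so equal profiles give the inclusion. This proves the claim.

Suppose that a marking $\mu$ satisfies a transition formula at $v$ or $w_i$. Then the marking $s'\mapsto\bigcup\{\mu(s)\mid sRs'\}$ satisfies it at $t_i$. This follows from Forth for goal assignments and from Back for their duals.

Eve can therefore play from $t_{2m}$ while maintaining a winning shadow match from $v$ in $\N$. At $t_i$ the shadow is at $v$ or $w_i$, with the same automaton state, and she transfers its marking along $R$. If Adam moves to some $t_j$, she extends the shadow to a related state with the chosen mark. If he moves into $\N$, the new position is winning for her, because related states of $\N$ have the same set $\Acc$. A match that never enters $\N$ has the same priorities as its shadow.

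Thus the automaton accepts at $t_{2m}$, where $\vartheta(W)$ is false. This is the required contradiction. \qed

\end{document}
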